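\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\title{Conical K\"ahler--Einstein metrics are RCD:\\ a proof by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Borbon and Spotti proved that K\"ahler--Einstein metrics with cone angles less than $2\pi$ along a simple normal crossing divisor define RCD spaces. We give an elementary proof that checks the definition directly, using separation of variables on a flat cone and integration by parts. It needs no Schauder estimates, no Monge--Amp\`ere equations and no criterion for almost smooth spaces. It treats the compact and ALE cases together and removes the hypothesis that the metric be H\"older continuous.
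\end{abstract}

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, let $D\subset X$ be a simple normal crossing divisor, and put $X^\circ=X\setminus D$. Assign a cone angle in $(0,2\pi)$ to each component of $D$. A smooth K\"ahler metric $g$ on $X^\circ$, with K\"ahler form $\omega$, is \emph{conical} if every point of $X$ is the centre of holomorphic coordinates in which
\begin{equation}\label{cone}
C^{-1}g_0\le g\le Cg_0,\qquad g_0=\sum_{j=1}^n|z_j|^{2\beta_j-2}|dz_j|^2 .
\end{equation}
Here $D$ is a union of some of the hyperplanes $\{z_j=0\}$. For these $j$ the assigned angle is $2\pi\beta_j$, and $\beta_j=1$ for the other $j$.

The metric is \emph{ALE} if the complement of a compact set containing $D$ is diffeomorphic to $\{x\in\C^n:|x|>R_0\}/\Gamma$, with $\Gamma\subset U(n)$ finite and acting freely, and $\partial^k(g-g_{\rm Euc})=O(|x|^{-\tau-k})$ for some $\tau>0$ and all $k\ge 0$.

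The Riemannian distance of $X^\circ$ extends to a distance $d$ on $X$ (see Section~\ref{prelim}). Let $\mu$ be the Riemannian measure, extended by $\mu(D)=0$.

\begin{theorem}\label{main}
Let $g$ be a conical K\"ahler metric with $\Ric(g)\ge\lambda g$ on $X^\circ$. Suppose that $X$ is compact or that $g$ is ALE. Then $(X,d,\mu)$ is an $\RCD(\lambda,2n)$ space.
\end{theorem}

The case where $X$ is compact and $\Ric(g)=\lambda g$ gives the main theorem of de Borbon and Spotti \cite[Theorem 1.1]{dBS}. Their application to ALE four-manifolds is recovered in Section~\ref{ale}.

\paragraph{Previous results.}
De Borbon and Spotti proved Theorem~\ref{main} under the extra hypothesis that $g$ is H\"older continuous in the conical sense, which is part of their definition of a conical K\"ahler--Einstein metric \cite[Theorems 2.8 and 3.4]{dBS}. In the compact case they apply Honda's criterion \cite{Honda}. Its main hypothesis is that eigenfunctions are Lipschitz, and they deduce this from De Giorgi--Nash--Moser theory and the conical Schauder estimates of Guo and Song \cite{GS}. In the ALE case they verify volume doubling, a Poincar\'e inequality and a gradient estimate, and apply a criterion of Honda and Sun \cite{HS}. For K\"ahler--Einstein metrics with $X$ compact and $D$ smooth, the result already followed from \cite{JMR,BKMR}.

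A second approach in the compact case is approximation by smooth metrics. Datar \cite{Datar} and Shen \cite{Shen} constructed such approximations, with Ricci lower bounds, for normal crossing divisors. More recently, Guo, Song and Sturm proved RCD theorems for K\"ahler currents with $L^p$ volume density and Ricci curvature bounded below, on compact manifolds \cite{GSS1} and on compact klt spaces \cite{GSS2}. See \cite{pairs} for an extension to twisted K\"ahler--Einstein metrics on klt pairs. These theorems allow much worse singularities than \eqref{cone}. Their proofs rest on solving complex Monge--Amp\`ere equations and on uniform estimates for the solutions.

\paragraph{What is new.}
We prove no pointwise estimate for solutions of any equation involving $g$. We show instead that the explicit eigenfunctions of the \emph{flat model} $g_0$, after being cut off, span an operator core for the Laplacian of $g$ (Proposition~\ref{core}). Bochner's inequality is easy on this core, and it extends by density. Only \eqref{cone} is used, so the H\"older hypothesis disappears. Beyond textbook Riemannian geometry and Sobolev calculus, the only input is the completeness of Fourier--Bessel series.

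Several ingredients have precedents. Combining an $L^2$ Hessian identity with the method of continuity is classical for equations with measurable coefficients; see \cite{Talenti}. He and Zeng \cite{HZ} observed that the Laplacian of an $L^\infty$ K\"ahler metric on a compact manifold has $W^{2,2}$ regularity, and Section~\ref{key} is a local, conical counterpart of that observation. Section~\ref{bochner} adapts the cut-off argument of \cite{Honda}, with one extra inequality that lets a core replace the eigenfunctions.

\section{Definitions and first-order facts}\label{prelim}

Functions are real-valued, $\|\cdot\|$ is the norm of $L^2(\mu)$, and $N=2n$.

We use the standard Bochner formulation of the RCD condition, which is also the definition used in \cite{Honda}. For its equivalence with the optimal transport formulation see \cite{AGS,EKS,AMS,CM,Li}. The Cheeger energy $\mathrm{Ch}$ is the $L^2$-relaxation of $\frac12\int(\operatorname{lip}f)^2$ from Lipschitz functions, and $H^{1,2}$ is its domain. A complete separable metric measure space with full support is $\RCD(\lambda,N)$ if:
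\begin{enumerate}
\item[(R1)] $\mu(B_r(x_0))\le Ce^{Cr^2}$ for some $x_0$ and $C$ and all $r>0$;
\item[(R2)] $H^{1,2}$ is a Hilbert space;
\item[(R3)] every $f\in H^{1,2}$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative;
\item[(R4)] for all $f\in\Dom\Delta$ with $\Delta f\in H^{1,2}$, and all $0\le\varphi\in\Dom\Delta$ with $\varphi,\Delta\varphi\in L^\infty$,
\[
\frac12\int|\nabla f|^2\Delta\varphi\ \ge\ \int\varphi\Big(\frac{(\Delta f)^2}{N}+\ip{\nabla\Delta f}{\nabla f}+\lambda|\nabla f|^2\Big).
\]
\end{enumerate}
Conditions (R1)--(R3) are routine, and we check them first.

In a chart \eqref{cone} put $w_j=|z_j|^{\beta_j-1}z_j=\rho_je^{i\theta_j}$. Then
\begin{equation}\label{polar}
g_0=\sum_j\big(\beta_j^{-2}d\rho_j^2+\rho_j^2d\theta_j^2\big).
\end{equation}
So in the coordinates $w$ the metric $g$ is uniformly equivalent to the Euclidean metric, and $D$ is a finite union of subspaces of real codimension two. A segment can be perturbed off these subspaces with an arbitrarily small change of length. Hence the distance of $X^\circ$ extends continuously to a distance $d$ on $X$, locally bi-Lipschitz to $|w-w'|$.

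In both cases of Theorem~\ref{main}, it follows that $(X,d)$ is complete and that $\mu(B_r(x_0))\le C(1+r)^N$. This gives (R1). There are also functions $\chi_R\in C_c^\infty(X)$ such that
\begin{equation}\label{far}
0\le\chi_R\le1,\qquad |\nabla\chi_R|+|\Delta\chi_R|\le C,\qquad \chi_R=1\text{ on any given compact set for large }R.
\end{equation}
Indeed, take $\chi_R=1$ if $X$ is compact, and a fixed cut-off function of $|x|/R$ if $g$ is ALE. Nothing else about the ALE end will be used.

Let $H$ be the Hilbert space of $L^2$ functions on $X^\circ$ whose weak gradient on $X^\circ$ is in $L^2$.

\begin{lemma}\label{first}
\textup{(a)} There are Lipschitz functions $\eta_k:X\to[0,1]$, each vanishing near $D$, such that $\eta_k\to1$ on $X^\circ$ and $\int_K|\nabla\eta_k|^2\to0$ for every compact $K\subset X$.

\textup{(b)} $C_c^\infty(X^\circ)$ is dense in $H$, and nonnegative functions have nonnegative approximations.

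\textup{(c)} $H^{1,2}=H$, with the same $|\nabla f|$. Conditions \textup{(R2)} and \textup{(R3)} hold.
\end{lemma}

\begin{proof}
(a) Let $\delta=d(\cdot,D)$ and $\eta_k=\min\{1,(2+k^{-1}\log\delta)_+\}$, with $\eta_k=1$ if $D=\emptyset$. We have $\mu(K\cap\{\delta<r\})\le Cr^2$. So each of the $k$ shells $\{e^{-j-1}\le\delta<e^{-j}\}$, $k\le j<2k$, contributes $O(k^{-2})$ to the integral.

(b) Truncate, multiply by $\chi_R$, multiply by $\eta_k$, and mollify in $X^\circ$. Each step makes an arbitrarily small error in $H$ and preserves nonnegativity.

(c) For Lipschitz $f$, Rademacher's theorem gives $\operatorname{lip}f=|\nabla f|$ almost everywhere. By weak lower semicontinuity, $H^{1,2}\subset H$ and $\|\nabla f\|^2\le2\,\mathrm{Ch}(f)$. By (b), each $f\in H$ is an $L^2$ limit of Lipschitz functions whose slopes tend to $|\nabla f|$ in $L^2$. So the two spaces and energies agree, and $|\nabla f|$ is the minimal relaxed slope. This gives (R2).

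If $|\nabla f|\le1$, then $f$ has a representative on the smooth manifold $X^\circ$ that is locally $1$-Lipschitz. Integrating along curves shows that it is $1$-Lipschitz on $X^\circ$, so it extends to a $1$-Lipschitz function on $X$.
\end{proof}

By (b), if $V$ is an $L^2$ vector field whose distributional divergence on $X^\circ$ is in $L^2$, then
\begin{equation}\label{ibp}
\int\ip{\nabla h}{V}=-\int h\dv V\qquad\text{for all }h\in H.
\end{equation}
In particular, $\Dom\Delta$ consists of the $f\in H$ whose distributional Laplacian on $X^\circ$ is in $L^2$. We give it the norm $\|f\|_\Delta=\|f\|+\|\nabla f\|+\|\Delta f\|$.

\section{A core for the Laplacian}\label{key}

Let $\A\subset\Dom\Delta$ be the space of functions $u\in C^\infty(X^\circ)$ that vanish outside a compact subset of $X$ and have $u$, $|\nabla u|$ and $\Delta u$ bounded. The support of $u$ may meet $D$. The following result is the heart of the proof, and it uses no curvature assumption.

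\begin{proposition}\label{core}
$\A$ is dense in $(\Dom\Delta,\|\cdot\|_\Delta)$.
\end{proposition}

Put $d^c=i(\bar\partial-\partial)$, so that the Laplacian of a K\"ahler metric $\omega$ is $\tr_\omega dd^c$. Fix a chart \eqref{cone}. After rescaling, it contains the closure of the unit polydisc $P=\{|z_j|<1\text{ for all }j\}$. Let $\omega_0$ be the K\"ahler form of $g_0$, and let $\Delta_t$ be the Laplacian of
\[
\omega_t=(1-t)\omega_0+t\omega,\qquad 0\le t\le1 .
\]
These are K\"ahler metrics on $\overline P\setminus D$, equivalent to $\omega_0$ uniformly in $t$.

On one factor of \eqref{polar}, the Laplacian is $\beta^2(\partial_\rho^2+\rho^{-1}\partial_\rho)+\rho^{-2}\partial_\theta^2$. Its Dirichlet eigenfunctions on $\{\rho<1\}$ are
\begin{equation}\label{bessel}
J_{m/\beta}(a\rho)\cos m\theta\quad(m\ge0),\qquad J_{m/\beta}(a\rho)\sin m\theta\quad(m\ge1).
\end{equation}
Here $m$ is an integer, $a$ is a positive zero of the Bessel function $J_{m/\beta}$, and the eigenvalue is $-\beta^2a^2<0$. For each $\nu\ge0$ the functions $J_\nu(a\rho)$, with $a$ running over the positive zeros of $J_\nu$, are complete in $L^2((0,1),\rho\,d\rho)$ \cite[Ch.~XVIII]{Watson}. So the system \eqref{bessel} is complete in $L^2$ of the disc.

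Let $E$ be the linear span of the products $e_1(z_1)\cdots e_n(z_n)$, where $e_j$ is of the form \eqref{bessel} with $\beta=\beta_j$. These products are a complete system of eigenfunctions of $\Delta_0$ with nonzero eigenvalues. Therefore
\begin{equation}\label{start}
\Delta_0E=E\ \text{ is dense in }L^2(P).
\end{equation}
Every $u\in E$ is smooth on $\overline P\setminus D$ and vanishes on $\partial P$. Moreover,
\begin{equation}\label{bounded}
u,\ du\ \text{and}\ dd^cu\ \text{ are bounded with respect to }g_0 .
\end{equation}
To see this, note that $J_\nu(a\rho)$ is $\rho^\nu$ times an entire function of $\rho^2$. Since $\beta\le1$, the order $\nu=m/\beta$ is either $0$ or at least $1$. So $e_j$ and $de_j$ are bounded. The form $dd^c(e_1\cdots e_n)$ is a combination, with bounded coefficients, of the forms $de_j\wedge d^ce_l$ with $j\ne l$ and the forms $dd^ce_j$. By the eigenvalue equation, $dd^ce_j$ is a constant times $e_j$ times the area form of the $j$th factor. This proves \eqref{bounded}.

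\begin{lemma}\label{stokes}
For $u\in E$ and $0\le t\le 1$,
\[
\int_P|dd^cu|_t^2\,\omega_t^n=\int_P(\Delta_tu)^2\,\omega_t^n ,
\]
where $|\alpha|_t^2$ is the sum of the squared eigenvalues of $\alpha$ with respect to $\omega_t$.
\end{lemma}

\begin{proof}
For $n=1$ the integrands are equal. Let $n\ge2$. Diagonalising $dd^cu$ and using $d\omega_t=0$, we get
\[
\frac{(\Delta_tu)^2-|dd^cu|_t^2}{n(n-1)}\,\omega_t^n=(dd^cu)^2\wedge\omega_t^{n-2}=d\Theta,
\qquad \Theta=d^cu\wedge dd^cu\wedge\omega_t^{n-2}.
\]
Apply Stokes' theorem on $\{\varepsilon\le|z_j|\le1\text{ for all }j\}$.

On an outer face $\{|z_j|=1\}$ the function $u$ vanishes, and so do its derivatives in the other variables. Hence $d^cu$ pulls back to $b\,d\theta_j$ for some function $b$. Then $d^cu\wedge dd^cu$ pulls back to $b\,d\theta_j\wedge db\wedge d\theta_j=0$.

An inner face $\{|z_j|=\varepsilon\}$ has $g_0$-volume $O(\varepsilon^{\beta_j})$. By \eqref{bounded}, both $\Theta$ and $d\Theta$ are bounded. Letting $\varepsilon\to0$ gives $\int_Pd\Theta=0$.
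\end{proof}

\begin{lemma}\label{dense}
$\Delta_1E$ is dense in $L^2(P)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_0$ and $(\cdot,\cdot)_0$ be the norm and inner product of $L^2(P,\omega_0^n)$. The metrics $\omega_t$ are uniformly equivalent, so $|\Delta_tu-\Delta_su|\le C|t-s|\,|dd^cu|_s$ pointwise. By Lemma~\ref{stokes} there is a constant $M$, independent of $s$ and $t$, such that
\[
\|\Delta_tu-\Delta_su\|_0\le M|t-s|\,\|\Delta_su\|_0\qquad(u\in E).
\]
Suppose that $\Delta_sE$ is dense, that $M|t-s|<1$, and that $h\perp\Delta_tE$. Choose $u_k\in E$ with $\Delta_su_k\to h$. Then
\[
\|h\|_0^2=\lim_k\,(h,\Delta_su_k-\Delta_tu_k)_0\le M|t-s|\,\|h\|_0^2 .
\]
So $h=0$, and $\Delta_tE$ is dense. Starting from \eqref{start}, we reach $t=1$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Since $\beta_j\le1$, we have $g\ge c\sum|dz_j|^2$ on $P$. So for every $\chi\in C_c^\infty(X)$, both $|\nabla\chi|$ and $\Delta\chi=\tr_\omega dd^c\chi$ are bounded. The formula
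\begin{equation}\label{leibniz}
\Delta(\chi f)=\chi\Delta f+2\ip{\nabla\chi}{\nabla f}+f\Delta\chi
\end{equation}
shows that multiplication by $\chi$ preserves $\Dom\Delta$. Together with \eqref{far}, it also gives $\|\chi_Rf-f\|_\Delta\to0$. By a partition of unity, it therefore suffices to approximate a function $f\in\Dom\Delta$ with compact support in one polydisc $P$.

By Lemma~\ref{dense}, choose $u_k\in E$ with $\Delta u_k\to\Delta f$ in $L^2(P)$. The functions $v_k=u_k-f$ lie in $H_0^1(P\setminus D)$, the closure of $C_c^\infty(P\setminus D)$ in the norm of $H$. For $f$ this follows from Lemma~\ref{first}(b). For $u_k$ it follows from Lemma~\ref{first}(a), because $u_k$ is Lipschitz and vanishes on $\partial P$. Integration by parts and the Euclidean Poincar\'e inequality in the coordinates $w$ give, with norms taken on $P$,
\[
\|\nabla v_k\|^2\le\|v_k\|\,\|\Delta v_k\|,\qquad \|v_k\|\le C\|\nabla v_k\| .
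\]
Thus $v_k$, $\nabla v_k$ and $\Delta v_k$ all tend to zero in $L^2(P)$.

Take $\chi\in C_c^\infty(P)$ equal to $1$ near $\supp f$. By \eqref{bounded} and \eqref{leibniz}, $\chi u_k\in\A$ and $\|\chi u_k-f\|_\Delta=\|\chi v_k\|_\Delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{bochner}

It remains to prove (R4). Fix $\varphi$ as in (R4).

\medskip\noindent\emph{Step 1: the inequality on $\A$.}
Let $u\in\A$ and put $Y=\Delta u\,\nabla u-\frac12\nabla|\nabla u|^2$. Since $|\nabla u|$ is bounded, $|Y|\le C_u|\nabla^2u|$. On $X^\circ$, Bochner's formula and $\Ric\ge\lambda g$ give
\begin{equation}\label{boch}
|\nabla^2u|^2\le(\Delta u)^2-\lambda|\nabla u|^2-\dv Y .
\end{equation}
Multiply by $\eta_k^2$ and integrate by parts:
\[
\|\eta_k\nabla^2u\|^2\le\|\Delta u\|^2+|\lambda|\,\|\nabla u\|^2+2C_u\|\nabla\eta_k\|_{L^2(\supp u)}\,\|\eta_k\nabla^2u\| .
\]
By Lemma~\ref{first}(a), the sequence $\|\eta_k\nabla^2u\|$ is bounded and the last term tends to zero. Fatou's lemma gives
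\begin{equation}\label{hess}
\|\nabla^2u\|^2\le\|\Delta u\|^2+|\lambda|\,\|\nabla u\|^2 .
\end{equation}
In particular, $Y\in L^2$ and $|\nabla u|^2\in H$.

Now insert $|\nabla^2u|^2\ge(\Delta u)^2/N$ in \eqref{boch}. For $0\le\psi\in C_c^\infty(X^\circ)$ we obtain
\[
\int\ip{\nabla\psi}{Y}+\int\psi\Big(\big(1-\tfrac1N\big)(\Delta u)^2-\lambda|\nabla u|^2\Big)\ge0 .
\]
The left side is continuous in $\psi\in H$, so by Lemma~\ref{first}(b) we may take $\psi=\varphi$. Applying \eqref{ibp} with $h=|\nabla u|^2$ and $V=\nabla\varphi$, we get
\begin{equation}\label{Q}
\frac12\int|\nabla u|^2\Delta\varphi+\int\Delta u\,\big(\varphi\Delta u+\ip{\nabla\varphi}{\nabla u}\big)\ \ge\ \int\varphi\Big(\frac{(\Delta u)^2}{N}+\lambda|\nabla u|^2\Big).
\end{equation}

\medskip\noindent\emph{Step 2: a bound for the mixed term.}
We do not know that $\nabla\varphi$ is bounded, so the term $\ip{\nabla\varphi}{\nabla u}$ needs an estimate. For $u\in\A$ let $I=\big\||\nabla u|\,|\nabla\varphi|\big\|$, which is finite. The function $h=\varphi|\nabla u|^2$ is a product of bounded elements of $H$, so it lies in $H$. Applying \eqref{ibp} to $h$ and $V=\nabla\varphi$ gives
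\[
I^2=-\int\varphi\,\Delta\varphi\,|\nabla u|^2-\int\varphi\ip{\nabla|\nabla u|^2}{\nabla\varphi}
\le\|\varphi\Delta\varphi\|_\infty\|\nabla u\|^2+2\|\varphi\|_\infty\|\nabla^2u\|\,I .
\]
With \eqref{hess}, this yields
\begin{equation}\label{mixed}
\|\ip{\nabla\varphi}{\nabla u}\|\le I\le C(\varphi,\lambda)\,\|u\|_\Delta\qquad(u\in\A).
\end{equation}

\medskip\noindent\emph{Step 3: passage to the limit.}
Let $f\in\Dom\Delta$ with $\Delta f\in H$. By Proposition~\ref{core}, choose $u_k\in\A$ with $\|u_k-f\|_\Delta\to0$. The functions $\ip{\nabla\varphi}{\nabla u_k}$ converge to $\ip{\nabla\varphi}{\nabla f}$ in $L^1$. By \eqref{mixed} applied to $u_k-u_l$, they also converge in $L^2$. Hence \eqref{Q} holds with $u=f$.

The $L^2$ vector field $V=\varphi\nabla f$ has divergence $\varphi\Delta f+\ip{\nabla\varphi}{\nabla f}$, which we now know is in $L^2$. By \eqref{ibp} with $h=\Delta f$, the second integral in \eqref{Q} equals $-\int\varphi\ip{\nabla\Delta f}{\nabla f}$. This is (R4), and Theorem~\ref{main} is proved. \qed

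\section{The application to ALE four-manifolds}\label{ale}

The second theorem of \cite{dBS} combines the RCD property with two existence theorems. We use the same two theorems and do not reprove them. Let $\Gamma\subset U(2)$ be finite and act freely on $S^3$, and let $\pi:X\to\C^2/\Gamma$ be the minimal resolution.
\begin{enumerate}
\item[(i)] If $\Gamma\subset SU(2)$, then $X$ carries a smooth Ricci-flat ALE K\"ahler metric asymptotic to $\C^2/\Gamma$ \cite{Kr}.
\item[(ii)] Suppose that the exceptional divisor $\sum D_j$ has simple normal crossings and that $K_X=\pi^*K_{\C^2/\Gamma}+\sum(\beta_j-1)D_j$ with all $\beta_j\in(0,1)$. Then each K\"ahler class of $X$ contains a Ricci-flat ALE conical K\"ahler metric asymptotic to $\C^2/\Gamma$, with angle $2\pi\beta_j$ along $D_j$. This is \cite[Theorem 1]{dBS21}, restated as \cite[Theorem 3.6]{dBS}.
\end{enumerate}

\begin{corollary}[{\cite[Theorem 1.2]{dBS}}]
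Every spherical space form $S^3/\Gamma$ is the link of the tangent cone at infinity of a Ricci-flat ALE $\RCD(0,4)$ space homeomorphic to a smooth manifold.
\end{corollary}

\begin{proof}
We follow \cite{dBS}. After conjugating in $O(4)$, we may assume that $\Gamma\subset U(2)$ \cite[\S4]{Scott}. If $\Gamma\subset SU(2)$, use (i).

Otherwise we use standard facts on quotient surface singularities \cite[Chs.~3--4]{KM}. The minimal resolution is quasi-projective, hence K\"ahler. Its exceptional divisor is connected and has simple normal crossings. The discrepancies exceed $-1$, and by minimality and the negativity lemma they are either all zero or all negative. They vanish only when $\Gamma\subset SU(2)$. So (ii) applies.

In both cases Theorem~\ref{main} shows that $(X,d,\mu)$ is $\RCD(0,4)$. The distance $d$ induces the manifold topology, and the ALE condition identifies the tangent cone at infinity with $\C^2/\Gamma$.
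\end{proof}

\end{document}
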